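\documentclass[reqno,12pt]{article}
\usepackage[a4paper,margin=23mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Nzero}{\mathbb N_0}

\begin{document}

\title{\Large A short solution of Nathanson's problem on strongly minimal asymptotic bases of order $h$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Answering a 1988 question of Nathanson, S.-Q. Chen recently showed that for $h\ge2$ and $1/h<\theta\le1/(h-1)$ some strongly minimal asymptotic basis $A$ of order $h$ satisfies $A(x)\asymp x^\theta$. We give a short, self-contained proof of this theorem. It rests on digit expansions and treats all $h$ and $\theta$ by a single construction.

\section{Introduction}

Write $\Nzero=\{0,1,2,\ldots\}$. Given $A\subseteq\Nzero$, let $A(x)=|A\cap[0,x]|$, and let $hA$ be the set of sums of $h$ elements of $A$, with repetitions allowed. If $\Nzero\setminus hA$ is finite, then $A$ is an \emph{asymptotic basis of order $h$}. The sums that are lost when an element $a$ is removed from $A$ form the set
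\[
 E_a=hA\setminus h(A\setminus\{a\}).
\]
Since $E_a\subseteq a+(h-1)A$, we always have
\begin{equation}\label{eq11}
 E_a(x)\le A(x)^{h-1}.
\end{equation}
The basis is \emph{strongly minimal} if this is the true order of magnitude, that is, if each $a\in A$ satisfies $E_a(x)\gg_a A(x)^{h-1}$ for large $x$.

Counting sums, and using $E_a(x)\le x+1$, one sees that such a basis obeys $x^{1/h}\ll A(x)\ll x^{1/(h-1)}$. Nathanson~\cite{Nathanson1988} introduced the notion, attained the lower bound, and asked about the rest of the range.

\medskip\noindent
{\bf Nathanson's Problem.} Given $h\ge2$ and $1/h<\theta\le1/(h-1)$, can a strongly minimal asymptotic basis of order $h$ have $A(x)\gg x^\theta$?
\medskip

Minimal and strongly minimal bases defined by digits are studied in \cite{ChenChen2011,ChenYan,JiaNathanson1989,Nathanson2020,Tang}. The problem was settled by Chen~\cite{Chen2026}, who obtained the following result.

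\begin{theorem}\label{thm11}
For every integer $h\ge2$ and every real $\theta$ with $1/h<\theta\le1/(h-1)$, there is a strongly minimal asymptotic basis $A$ of order $h$ with $A(x)\asymp x^\theta$.
\end{theorem}

Our purpose is to give a simpler proof. We keep the outline of \cite{Chen2026}. The basis is built at geometrically increasing scales, and each element is alone in some residue class. At each scale one leaves a hole in the sumset and fills it with sums involving one chosen element. Unwanted representations are excluded by size and by congruences, and the element is chosen according to the $2$-adic order of the stage.

The difference lies in how these requirements are met. Chen assigns a new prime to every element, and all later elements have to avoid the resulting classes. We fix in advance a set $K$ of integers with almost no zero digits. Every element of $K$ is automatically alone in a residue class (Lemma~\ref{lem22}). Inside $K$, the covering, the hole and its filling are all products of one construction for a single digit (Lemmas~\ref{lem21} and~\ref{lem23}). It then remains to place finitely many translates of these sets (Lemma~\ref{lem31}). Primes, the Chinese remainder theorem and a separate argument for $h=2$ are no longer needed.

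Several of the tools are borrowed. Thin bases obtained by splitting digits are due to Raikov~\cite{Raikov} and St\"ohr~\cite{Stohr}, and the reflection in Lemma~\ref{lem21} goes back to Rohrbach's symmetric bases~\cite{Rohrbach}. Nathanson~\cite{Nathanson2020} used mixed radix expansions to construct minimal bases. In Lemma~\ref{lem23} we cover the complement of a product set one coordinate at a time, as Chen does for $h=2$ in \cite[Lemma~3.6]{Chen2026}. No result of these papers is assumed.

From now on $h$ and $\theta$ are fixed, $p=h-1$, and $\kappa=p\theta\le1$.

\section{Lemmas}

All intervals consist of integers. For a set $S$, the symbol $mS$ always means the $m$-fold sumset, with $0S=\{0\}$. Implied constants depend only on $h$, $\theta$ and any subscripts shown.

We begin with a single digit in a large base $b$.

\begin{lemma}\label{lem21}
There is a constant $b_*$ with the following property. For all integers $b\ge b_*$ and $0\le e<b$, there are subsets $X'\subseteq X$, $Y$, $D_1,\ldots,D_p$ of $[1,b)$, each of size at most $b^\theta$, and an interval $F=[f,f+b)$ with $0<f<b$, such that
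\[
 H:=e+D_1+\cdots+D_p\subseteq F,\qquad X+pY=F,\qquad X'+pY=F\setminus H.
\]
In addition, we may prescribe either one of the following:
\begin{enumerate}
\item[\rm(i)] $D_1,\ldots,D_p$ all equal the same one-element set;
\item[\rm(ii)] $|H|\ge b^\kappa\bigl(1-b^{-1/(2h)}\bigr)$, provided that $e=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an integer $m\ge1$ and $1\le\nu\le p$, let $I_\nu(m)=\{zm^{\nu-1}:0\le z<m\}$. Then
\begin{equation}\label{eq21}
 I_1(m)+\cdots+I_p(m)=[0,m^p).
\end{equation}
Put $t=\lceil b^{1/h}\rceil$, $M=t^p$ and $w=pM$. We have $b^{1-1/h}\le w\ll b^{1-1/h}$, so $2\le w\le b/12$ for large $b$. Define
\[
 B=\bigcup_{\nu=1}^pI_\nu(t),\qquad
 Y=(\{3M,4M\}+B)\cup(\{4M,5M\}-B),\qquad F=(3w,3w+b].
\]
By \eqref{eq21}, $pY$ contains $3w+jM+[0,M)$ for $0\le j\le p$, and hence it contains $[3w,4w]$. As $Y\subseteq[3M,5M]$ is symmetric about $4M$, it follows that
\[
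 pY=[3w,5w].
\]

We next choose the $D_\nu$ so that $H$ is a nonempty subinterval of $[6w,b+w)$. For (i), take every $D_\nu$ to be $\{1\}$ if $e\ge6w$, and $\{6M\}$ if $e<6w$. For (ii), take
\[
 m=\lfloor(b-6w)^\theta\rfloor,\qquad D_\nu=6M+I_\nu(m).
\]
Since $\kappa\le1$, we have $m^p\le b-6w$. Thus $D_\nu\subseteq[1,b)$ and $H=[6w,6w+m^p)\subseteq[6w,b)$. Also $|D_\nu|=m\le b^\theta$ and $|H|=m^p=b^\kappa(1-O(b^{-1/h}))$, which gives (ii) for large $b$.

In both cases $F\setminus H$ consists of two intervals $J_1\supseteq(3w,6w)$ and $J_2\supseteq[b+w,b+3w]$. Each $J\in\{J_1,J_2,F\}$ has between $2w+1$ and $b$ elements, so it is a union of at most $b/w$ translates of $[3w,5w]$, overlaps being allowed. In other words, $J=X_J+pY$ with $|X_J|\le b/w$, and $J\subseteq F$ forces $X_J\subseteq[1,b-2w]$. Take $X'=X_{J_1}\cup X_{J_2}$ and $X=X'\cup X_F$. Finally, $|X|\le3b^{1/h}$ and $|Y|\le4pt$. Both bounds are at most $b^\theta$ for large $b$, because $\theta>1/h$.
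\end{proof}

Fix an integer $R\ge\max\{b_*,2h^4\}$, and define $G_1=1$ and $G_{i+1}=R^iG_i$. Every $x\in\Nzero$ has a unique expansion $x=\sum_{i\ge1}x_iG_i$ with digits $0\le x_i<R^i$. Let
\[
 K=\{x\in\Nzero:\ x_i\ne0\text{ for every $i\ge1$ with }G_{i+3}\le x\}.
\]
Note that $0\in K$.

\begin{lemma}\label{lem22}
If $0\le e<G_j$, $x\in K$ and $x\equiv e\pmod{G_{j+3}}$, then $x=e$.
\end{lemma}

\begin{proof}
The $j$th digit of $x$ equals that of $e$, which is $0$. Hence $x<G_{j+3}$, and so $x=e$.
\end{proof}

We now apply Lemma~\ref{lem21} to all digits at once.

\begin{lemma}\label{lem23}
Let $s\ge1$ and $e$ be integers, with $0\le e<L:=R^s$. There are subsets $X'\subseteq X$, $Y$, $D$ of $[0,L)$, each of size at most $pL^\theta$, an interval $F=[f,f+L)$ with $0<f<L$, and a set $H\subseteq F$, such that
\begin{enumerate}
\item[\rm(a)] $X+pY=F$ and $X'+pY=F\setminus H$;
\item[\rm(b)] $H\subseteq e+pD$ and $|H|\gg_e L^\kappa$;
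\item[\rm(c)] if $x\in K$ and $x+pD$ meets $H$, then $x=e$;
\item[\rm(d)] $(X\cup Y\cup D)+\lambda L\subseteq K$ for every integer $0\le\lambda<R^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $k\ge1$ with $G_{k+1}\le L<G_{k+2}$. Put $b_i=R^i$ for $1\le i<k$, and $b_k=L/G_k$. Each $b_i$ is an integer with $b_i\ge R^i$, and the additive map
\[
 \phi:\mathbb Z^k\to\mathbb Z,\qquad \phi(z_1,\ldots,z_k)=z_1G_1+\cdots+z_kG_k,
\]
sends $\prod_i[0,b_i)$ bijectively onto $[0,L)$. Write $e=\phi(e_1,\ldots,e_k)$ with $0\le e_i<b_i$. Let $j$ be the least index with $e<G_j$, and put $\ell=j+3$.

Apply Lemma~\ref{lem21} to each pair $(b_i,e_i)$, prescribing (i) when $i<\ell$ and (ii) when $i\ge\ell$; in the latter case $e_i=0$. Denote the resulting sets by $X_i'$, $X_i$, $Y_i$, $D_{i,\nu}$, $H_i$ and $F_i=[f_i,f_i+b_i)$. Let $X,Y,F,H$ be the images under $\phi$ of $\prod_iX_i$, $\prod_iY_i$, $\prod_iF_i$, $\prod_iH_i$, respectively, and put
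\[
 D=\bigcup_{\nu=1}^p\phi\Bigl(\prod_iD_{i,\nu}\Bigr),\qquad
 X'=\Bigl\{\phi(z):z\in\prod_iX_i,\ z_i\in X_i'\text{ for some }i\Bigr\}.
\]
The size bounds follow from $b_1\cdots b_k=L$.

(a) Since $\prod_iF_i$ is a translate of $\prod_i[0,b_i)$, the map $\phi$ sends it bijectively onto $F=[f,f+L)$, where $f=\phi(f_1,\ldots,f_k)\in(0,L)$. Adding coordinatewise gives $X+pY=F$. In the same way, $X'+pY$ is the image of those $z\in\prod_iF_i$ that have $z_i\notin H_i$ for some $i$. By injectivity, this image is $F\setminus H$.

(b) We have $H=e+\sum_{\nu=1}^p\phi(\prod_iD_{i,\nu})\subseteq e+pD$. The product $\prod_{\ell\le i\le k}b_i$ is at least $L/G_{\ell+1}$, even when it is empty. Therefore
\[
 |H|=\prod_{i=1}^k|H_i|\ge\Bigl(\frac L{G_{\ell+1}}\Bigr)^{\kappa}\prod_{i=1}^\infty\bigl(1-R^{-i/(2h)}\bigr)\gg_eL^\kappa.
\]

(c) By (i), all elements of $D$ are congruent modulo $G_\ell$. If $x+pD$ meets $H\subseteq e+pD$, then $x\equiv e\pmod{G_\ell}$, and Lemma~\ref{lem22} applies.

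(d) Let $x$ belong to the set in question. Its first $k-1$ digits are nonzero, because $G_k\mid L$ and the sets $X_i,Y_i,D_{i,\nu}$ lie in $[1,b_i)$. Also $x<R^2L<G_{k+3}$. Hence $x\in K$.
\end{proof}

\section{Main lemma and proof of Theorem~\ref{thm11}}

The basis will lie in the classes $0$ and $1$ modulo $h$. The next lemma is one stage of its construction. The set $U$ describes the class containing the chosen element, and $V$ describes the other class.

\begin{lemma}\label{lem31}
Let $L=R^s$ with $s\ge1$, let $U_0,V_0\subseteq K\cap[0,(h+1)L)$, and let $e\in U_0$ with $e<L$. By adjoining $O(L^\theta)$ elements of $K\cap[L,(h+1)RL)$ to $U_0$ and $V_0$, one can obtain sets $U$ and $V$ with the following properties.
\begin{enumerate}
\item[\rm(a)] $[(h+1)L,(h+1)RL]\subseteq rU+(h-r)V$ for $1\le r\le h$.
\item[\rm(b)] Some set $P\subseteq(e+pV)\cap[0,RL)$ with $|P|\gg_eL^\kappa$ is disjoint from $(U\setminus\{e\})+pV$.
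\end{enumerate}
\end{lemma}

\begin{proof}
Take $X',X,Y,D,F,H$ from Lemma~\ref{lem23}, and put
\[
 v=h(h+1),\qquad u=2hv,\qquad d=p(v-1),\qquad \lambda_0=pu-pv,
\]
\[
 \Gamma=\bigcup_{i=1}^p(iu+1-d,\ iu+1].
\]
Then $\lambda_0\notin\Gamma$, and
\begin{equation}\label{eq31}
 \Gamma\cup\{\lambda_0\}\subseteq\bigcup_{i=1}^p[iu-pv,\ iu+1].
\end{equation}
For $1\le\lambda<(h+1)R$, let
\[
 Z_\lambda=
 \begin{cases}
 \varnothing,&\lambda\in\Gamma,\\
 X'+\lambda L,&\lambda=\lambda_0,\\
 X+\lambda L,&\text{otherwise}.
 \end{cases}
\]
Define
\begin{align*}
 U&=U_0\cup(Y+L)\cup(Y+hvL)\cup\bigcup_\lambda Z_\lambda,\\
 V&=V_0\cup(Y+L)\cup(Y+vL)\cup(D+uL),\\
 P&=H+puL.
\end{align*}
Note that $h+1\le pu+2\le2h^4\le R$. By Lemma~\ref{lem23}, we have adjoined $O(L^\theta)$ elements, all in $K\cap[L,(h+1)RL)$. The same lemma gives $|P|\gg_eL^\kappa$ and
\begin{equation}\label{eq32}
 P\subseteq e+p(D+uL)\subseteq e+pV,\qquad P\subseteq[puL,(pu+2)L)\subseteq[0,RL).
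\end{equation}
We shall use the fact that the translates of $F$ by multiples of $L$ partition $\mathbb Z$.

\smallskip
(a) Let $n\in[(h+1)L,(h+1)RL]$. Then $n\in F+(\lambda+p)L$ for some $1\le\lambda<(h+1)R$. If $\lambda\notin\Gamma\cup\{\lambda_0\}$, then $n\in Z_\lambda+p(Y+L)$. This serves for every $r$, since $Y+L\subseteq U\cap V$. Otherwise \eqref{eq31} gives $iu-pv\le\lambda\le iu+1$ for some $1\le i\le p$.

If $r\ge2$, put $\mu=\lambda+1-hv$. Then $(i-1)u+1<\mu<iu-pv$, so $Z_\mu=X+\mu L$ by \eqref{eq31}. Hence
\[
 n\in Z_\mu+(Y+hvL)+(p-1)(Y+L)\subseteq rU+(h-r)V.
\]

If $r=1$, put $\mu=\lambda-d$, so that $n\in F+(\mu+pv)L$. Now $(i-1)u+1<\mu\le iu+1-d$, so $\mu\notin\Gamma$. By Lemma~\ref{lem23}(a), either $n\in Z_\mu+p(Y+vL)$, or else $\mu=\lambda_0$ and $n\in P\subseteq e+pV$. In both cases $n\in U+pV$.

\smallskip
(b) Suppose that $n=x+y_1+\cdots+y_p\in P$, where $x\in U$ and $y_1,\ldots,y_p\in V$. We must show that $x=e$. Say that $i$ of the $y_\nu$ lie in $D+uL$ and $j$ of them lie in $Y+vL$. The others lie in $[0,(h+1)L)$.

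If $i=p$, then $n-puL\in H\cap(x+pD)$, and Lemma~\ref{lem23}(c) gives $x=e$.

Assume that $i<p$, and put $\lambda=\lfloor x/L\rfloor$. Then
\[
 0\le n-(\lambda+iu+jv)L<L+p(h+1)L=h^2L,
\]
and comparison with \eqref{eq32} yields
\begin{equation}\label{eq33}
 (p-i)u-jv-h^2<\lambda\le(p-i)u+1.
\end{equation}
In particular $\lambda>u-pv-h^2>hv$, which forces $x\in Z_\lambda$.

If $j<p$, then $jv+h^2\le(p-1)v+h^2=d-1$. So \eqref{eq33} places $\lambda$ in $\Gamma$, and $Z_\lambda$ is empty, a contradiction.

If $j=p$, then $n\in Z_\lambda+p(Y+vL)\subseteq F+(\lambda+pv)L$. Since also $n\in F+puL$, we get $\lambda=\lambda_0$. But then $n-puL\in X'+pY=F\setminus H$, contrary to $n\in P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm11}]
We build two sets $S_0,S_1\subseteq K$ in stages $s=1,2,\ldots$, starting from $S_0=\{0\}$ and $S_1=\varnothing$. At every moment we put
\[
 A=\{hx:x\in S_0\}\cup\{hx+1:x\in S_1\}.
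\]
Before stage $s$, both sets lie in $K\cap[0,(h+1)R^s)$. Let $a_s$ be the exponent of $2$ in $s$ if that number already belongs to $A$, and let $a_s=0$ otherwise. Write $a_s=he+c$ with $c\in\{0,1\}$ and $e\in S_c$; then $e\le a_s<R^s$. Apply Lemma~\ref{lem31} with
\[
 L=R^s,\qquad U_0=S_c,\qquad V_0=S_{1-c},
\]
and replace $S_c$ by $U$ and $S_{1-c}$ by $V$. The new sets lie in $K\cap[0,(h+1)R^{s+1})$, so the process continues. From here on, $S_0$, $S_1$ and $A$ denote the unions over all stages.

Stage $s$ adds $O(R^{s\theta})$ elements to $A$, none smaller than $R^s$. Summing a geometric series, we obtain
\begin{equation}\label{eq34}
 A(x)\ll x^\theta\qquad(x\ge1).
\end{equation}

Let $n\in[(h+1)R^s,(h+1)R^{s+1}]$, and let $c$ be as in stage $s$. By Lemma~\ref{lem31}(a), the set $hA$ contains $hn+rc+(h-r)(1-c)$ for $1\le r\le h$. These are the $h$ consecutive integers starting at $hn+c$. Whichever value $c$ takes, it follows that
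\[
 \bigl(h(h+1)R^s,\ h(h+1)R^{s+1}\bigr]\subseteq hA\qquad(s\ge1).
\]
So $hA$ contains every integer greater than $h(h+1)R$.

Now fix $a=he+c\in A$, where $c\in\{0,1\}$. Consider a stage $s$ with $a_s=a$, and let $U,V,P$ be the sets produced there. For $n\in P$, put
\[
 N=hn+c+p(1-c)<hR^{s+1}.
\]
We claim that $N\in E_a$. Since $n\in e+pV$, we have $N\in hA$. Take any representation of $N$ as a sum of $h$ elements of $A$. The number of summands in the class $1$ modulo $h$ lies in $[0,h]$ and is congruent to $N$ modulo $h$. It therefore equals $1$ if $c=1$, and $p$ if $c=0$. Thus exactly one summand lies in the class $c$. Writing it as $hz+c$, we obtain
\[
 n=z+y_1+\cdots+y_p,\qquad z\in S_c,\quad y_1,\ldots,y_p\in S_{1-c}.
\]
Everything added to $S_0$ or $S_1$ after stage $s$ is at least $R^{s+1}>n$. Hence $z\in U$ and $y_1,\ldots,y_p\in V$, and Lemma~\ref{lem31}(b) gives $z=e$. So the representation uses $a$, which proves the claim. Consequently,
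\[
 E_a(hR^{s+1})\ge|P|\gg_aR^{s\kappa}\qquad\text{whenever }a_s=a.
\]

We have $a_s=a$ for all large $s\equiv2^a\pmod{2^{a+1}}$. Given a large $x$, take the greatest such $s$ with $hR^{s+1}\le x$. Then $R^s\gg_ax$, and with \eqref{eq34} we conclude that
\[
 E_a(x)\gg_ax^\kappa\gg A(x)^{h-1}.
\]
Thus the basis $A$ is strongly minimal. Taking $a=0$ and using \eqref{eq11}, we also get $A(x)^p\ge E_0(x)\gg x^{p\theta}$. Together with \eqref{eq34}, this shows that $A(x)\asymp x^\theta$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{ChenChen2011}
F. J. Chen and Y. G. Chen,
\emph{On minimal asymptotic bases},
European J. Combin. \textbf{32} (2011), 1329--1335.

\bibitem{Chen2026}
S.-Q. Chen,
\emph{On a problem of Nathanson related to strongly minimal asymptotic bases of order $h$},
arXiv:2609.38865 (2026).

\bibitem{ChenYan}
S.-Q. Chen and X.-Y. Yan,
\emph{On strongly minimal asymptotic bases of order $h$ generated by powers of $2$},
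arXiv:2610.15416 (2026).

\bibitem{JiaNathanson1989}
X. D. Jia and M. B. Nathanson,
\emph{A simple construction of minimal asymptotic bases},
Acta Arith. \textbf{52} (1989), 95--101.

\bibitem{Nathanson1988}
M. B. Nathanson,
\emph{Minimal bases and powers of $2$},
Acta Arith. \textbf{49} (1988), 525--532.

\bibitem{Nathanson2020}
M. B. Nathanson,
\emph{A new class of minimal asymptotic bases},
arXiv:2006.14562 (2020).

\bibitem{Raikov}
D. Raikov,
\emph{\"Uber die Basen der nat\"urlichen Zahlenreihe},
Mat. Sbornik N.S. \textbf{2(44)} (1937), 595--597.

\bibitem{Rohrbach}
H. Rohrbach,
\emph{Ein Beitrag zur additiven Zahlentheorie},
Math. Z. \textbf{42} (1937), 1--30.

\bibitem{Stohr}
A. St\"ohr,
\emph{Eine Basis $h$-ter Ordnung f\"ur die Menge aller nat\"urlichen Zahlen},
Math. Z. \textbf{42} (1937), 739--743.

\bibitem{Tang}
M. Tang,
\emph{Minimal asymptotic $g$-adic bases from arbitrary partitions},
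arXiv:2610.23152 (2026).

\end{thebibliography}
\end{document}
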